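# The condensation transition of a non-ideal Bose gas in the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the phase structure of a uniform Bose gas in the full Gaussian (Hartree–Fock–Bogolyubov) variational approximation, at any positive temperature and any coupling strength. The interaction is either a bounded repulsive radial potential, whose Fourier transform may change sign, or a contact force with a momentum cut-off or on a lattice. We prove that every equilibrium state has an energy gap. On each isotherm condensation sets in exactly once, with a jump in both the density and the condensate density, so the transition line has no critical point. For contact forces we also prove that the condensed state is unique and that there is exactly one critical temperature, strictly above the ideal-gas value. For general potentials the critical temperature is unique under an explicit smallness condition.

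## 1 Introduction

Minimizing the free energy over Gaussian states is the natural non-perturbative extension of Bogolyubov's theory of interacting bosons. Two of its predictions have long attracted attention. One is a gap in the quasi-particle spectrum [1,2], in conflict with the Hugenholtz–Pines theorem [3]. The other is a first order condensation transition, common to many self-consistent schemes [4,5,6]. Tommasini and de Toledo Piza [7] found both for a contact force with a cut-off. Their numerical isotherms showed two condensed branches, a Maxwell construction, and no sign of a critical point in the range explored.

The variational functional goes back to Critchley and Solomon [8]. Its rigorous study is due to Napiórkowski, Reuvers and Solovej, for potentials with $V\ge0$ and $\hat V\ge0$. They proved that minimizers exist, that condensation is equivalent to pairing, and that the gas is condensed at low and normal at high temperature [9]. They could not exclude multiple transitions in between. In the dilute limit they located the transition asymptotically and showed it to be of first order [10]. At $T=0$, a positive gap is obtained in the course of Oldenburg's existence proof [11]. Mokrzański and Napiórkowski [12] treated the Bose–Hubbard model, again leaving an undetermined region. They conjectured a single critical temperature, given by the ideal-gas condition. Sharp thresholds were recently obtained for a trapped semiclassical gas [13], but that problem is convex and has neither exchange nor pairing.

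This paper removes the diluteness assumption and, in the cases specified below, the undetermined region. For the finite-range models (P) and the contact models (C) defined in Section 2, we prove the following at all $T>0$.

1. Equilibrium states exist, and each has a strictly positive gap. Its condensate density is either zero or at least a number $\rho_*(T)>0$.
2. There are continuous positive functions $\rho_c(T)$ and $\mu_c(T)$ such that, at fixed density or chemical potential respectively, the gas is normal below them and condensed above them. On each curve the two phases coexist. The density jumps at $\mu_c(T)$.
3. In (C), there is exactly one critical temperature for each density and for each $\mu>0$, and the entropy jumps there. The same holds in (P) at densities with $\rho\,(\int V\int|x|^4V)^{1/2}\le10^{-5}$ and, if this fourth moment is finite, for all sufficiently small $\mu>0$.
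4. In (C), the condensed equilibrium state is unique, and the critical temperature lies strictly above the ideal-gas value. The uniqueness conjectured in [12] is therefore true, and the conjectured formula is false.

Section 2 sets up the variational problem and derives the equilibrium equations. Section 3 proves result 1, and Section 4 proves results 2–4. Section 5 discusses what remains open.

## 2 Gaussian states at finite temperature

We take $\hbar=k_B=1$ and particle mass $1/2$. An integral with no differential means $(2\pi)^{-3}\int_D d^3p$, and $\check f(x)=\int e^{ip\cdot x}f$. We consider two kinds of model.

**(P)** Here $D=\mathbb R^3$ and $e(p)=p^2$. The potential $V\ge0$ is bounded and radial, with $0<g=\int V\,d^3x$ and $g\ell^2=\int x^2V\,d^3x<\infty$. We put $\langle f,h\rangle=\int Vfh\,d^3x$.

**(C)** Here $V=g\delta(x)$ with $g>0$, so that $\langle f,h\rangle=gf(0)h(0)$ and $\ell=0$. Either $D$ is a ball and $e=p^2$, as in [7], or $D$ is the Brillouin zone and $e=2\sum_i(1-\cos p_i)$, as in [12].

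In both cases $\|f\|^2=\langle f,f\rangle$ and $\hat V(p)=\langle1,\cos p\cdot x\rangle$. Thus $0\le g-\hat V\le g\ell^2p^2/2$. Since $\sin t/t\ge-1/4$, also $\hat V\ge-g/4$. The letters $c,C$ denote positive constants depending only on the model.

A uniform Gaussian state $\omega=(\gamma,\alpha,\rho_0)$ consists of a momentum distribution $\gamma\ge0$, a real pair amplitude with $\alpha^2\le\gamma(1+\gamma)$, and a condensate density $\rho_0\ge0$. We write $\rho_\gamma=\int\gamma$, $\rho=\rho_0+\rho_\gamma$ and $K=\int e\gamma$, all assumed finite. The entropy is $S=\int s$, where

$$s=(1+\nu)\ln(1+\nu)-\nu\ln\nu,\qquad \nu+\tfrac12=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.$$

In the form used in [9], the free energy per unit volume is

$$F=K-TS+W,\qquad W=\tfrac g2\rho^2+\tfrac12\|\rho_0+\check\gamma\|^2+\tfrac12\|\rho_0+\check\alpha\|^2-g\rho_0^2. \tag{1}$$

The grand potential of [7] is $\Omega=F-\mu\rho$, with $g=\lambda$, $\gamma+\frac12=(\nu+\frac12)\cosh2\sigma$ and $\alpha=-(\nu+\frac12)\sinh2\sigma$.

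An *equilibrium state* minimizes $F$ at given $\rho>0$ (canonical case), or $\Omega$ at given $\mu$ (grand canonical case). It is *condensed* if $\rho_0>0$ and *normal* otherwise.

The function $s(\gamma,\alpha)$ is strictly concave, strictly decreasing in $|\alpha|$, and at most $2\sqrt\gamma$. Hence $F$ is strictly convex at fixed $\rho_0$. In (P) we take $\gamma$ and $\alpha$ radial, which loses nothing because averaging over rotations lowers $F$.

We need three elementary bounds. For $A>0$,

$$A\gamma-Ts\ge\psi_0(A):=T\ln(1-e^{-A/T}), \tag{2}$$

with equality at $\alpha=0$ and $\gamma=n_T(A):=(e^{A/T}-1)^{-1}=\psi_0'(A)$. In particular $K/2-TS\ge-CT^{5/2}$.

Since $|\alpha|\le\gamma+\sqrt\gamma$, we can split $\alpha$ into an $L^1$ part and an $L^2$ part, which gives

$$\|\check\alpha\|\le C(\rho_\gamma+\sqrt{\rho_\gamma}). \tag{3}$$

Finally, $|\check\gamma|\le\rho_\gamma$ gives $W\ge\frac g2\rho_\gamma^2+\frac12\|\rho_0+\check\alpha\|^2$. With (2) and (3) this yields

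$$F\ge K/2+c\rho^2-C(1+T^{5/2}). \tag{4}$$

### 2.1 Equilibrium solutions

The existence theorems of [9,12] do not cover all our models, so we give a proof. It uses the standard relaxation of convex functionals to measures [14], as does [13]. The idea of moving mass concentrated at $p=0$ into the condensate is from [9].

**Extended states.** Allow singular measures $\gamma_s\ge|\alpha_s|$ to be added to $\gamma$ and $\alpha$. They contribute to $\rho_\gamma$, $K$, $\check\gamma$ and $\check\alpha$, but not to $S$. The bounds above persist.

Take a sequence with $\rho$ and $K$ bounded. Along a subsequence $\rho_0$ converges and both measures converge weakly. No density is lost at infinity, because $K$ is bounded. Then $\check\gamma$ converges pointwise and boundedly. By the splitting used for (3), $\check\alpha$ converges weakly in $L^2_{\rm loc}$ in (P); in (C), $\check\alpha(0)$ converges. So the energy $K+W$ is lower semicontinuous.

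To treat the entropy, divide a bounded region into small cells whose boundaries carry no limiting mass. Adding a pair $(a,b)$ with $|b|\le a$ to $(\gamma,\alpha)$ does not decrease $\nu$. By Jensen's inequality, the cell averages, singular parts included, therefore satisfy the constraint, and the entropy in a cell is at most its volume times $s$ of the averages.

Pass to the limit along the sequence, and then shrink the cells. The averages tend almost everywhere to the regular parts of the limit, and $s\le2\sqrt\gamma$ gives uniform integrability. Large momenta are controlled by $s\le\epsilon e\gamma-\ln(1-e^{-\epsilon e})$, with $\epsilon$ arbitrarily small. So $S$ is upper semicontinuous. The limit obeys $|\alpha_s|\le\gamma_s$ because $|\alpha|\le\gamma+\frac12$.

By (4), extended minimizers now exist in both ensembles. Since $s$ has infinite slope at $\nu=0$, a grand canonical minimizer has $\rho>0$. It is then also a canonical minimizer at its own density.

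**Variational equations.** A minimizer has $\nu>0$ almost everywhere. Otherwise, mixing it with a small fraction of a state $({\rm const}\cdot e^{-p^2},0,0)$ of the same density would increase $S$ at an infinite rate, and the energy at a finite rate.

We may therefore make small bounded variations on the sets $\Sigma_j=\{|p|\le j,\ \gamma\le j,\ \nu\ge1/j\}$. With $\mu$ a Lagrange multiplier in the canonical case, they give $T\partial_\gamma s=A$ and $T\partial_\alpha s=B$, where

$$A(p)=e(p)-\mu+g\rho+\langle\rho_0+\check\gamma,\cos p\cdot x\rangle,\qquad B(p)=\langle\rho_0+\check\alpha,\cos p\cdot x\rangle. \tag{5}$$

Equivalently, $A>|B|$ almost everywhere and

$$\nu=n_T(E),\quad\gamma+\tfrac12=(\nu+\tfrac12)\frac AE,\quad\alpha=-(\nu+\tfrac12)\frac BE,\quad E=\sqrt{A^2-B^2}. \tag{6}$$

A change of density caused by any other variation can be compensated on $\Sigma_j$. So the first order conditions for $\Omega$ hold in both ensembles. If $\rho_0>0$, varying $\rho_0$ gives

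$$A(0)+B(0)=2g\rho_0. \tag{7}$$

**Nonzero momenta.** We claim that $A>|B|$ at every $p\ne0$. In (C) this is immediate, since $A-|B|$ is $e$ plus a nonnegative constant.

In (P), $A-|B|$ is radial and locally Lipschitz, because $\int V|x||\rho_0+\check\alpha|\,d^3x<\infty$. Using $\nu+\frac12\ge T/E$ in (6) gives $\gamma+\frac12\ge T/(2(A-|B|))$. A zero of $A-|B|$ on a sphere would thus make $\gamma$ non-integrable, which proves the claim.

Removing a fraction $\epsilon$ of the singular parts at $p\ne0$ changes $\Omega$ by $-\epsilon\int_{p\ne0}(A\,d\gamma_s+B\,d\alpha_s)+O(\epsilon^2)$. This is negative unless those parts vanish. So the singular parts are point masses $a\ge|b|$ at the origin.

**Pairing.** Multiplying $(\alpha,\alpha_s)$ by $\theta\in[0,1]$ does not lower the entropy, so it cannot lower the energy. Hence $\langle\rho_0+\check\alpha,\check\alpha\rangle\le0$. If $\rho_0=0$, this gives $\|\check\alpha\|=0$, and so $B=0$, $\alpha=0$ and $b=0$.

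If $\rho_0>0$, then $\|\check\alpha\|>0$. Otherwise $B(0)=g\rho_0$, so $\alpha\not\equiv0$ by (6), and $\theta=0$ would raise $S$ at no cost in energy. The inequality above can be written in two ways:

$$\|\rho_0+\check\alpha\|^2\le\rho_0B(0),\qquad\rho_0\,(B(0)-g\rho_0)\le-\|\check\alpha\|^2.$$

Together with the Cauchy–Schwarz inequality, these give

$$0\le B(0)<g\rho_0,\qquad\|\rho_0+\check\alpha\|^2\le\rho_0B(0),\qquad|B(p)|\le g\rho_0. \tag{8}$$

**The origin.** Replace $(a,b,\rho_0)$ by $((1-\epsilon)a,(1-\epsilon)b,\rho_0+\epsilon a)$. This preserves $\rho$ and changes $F$ by

$$\epsilon\,[(a-b)B(0)-2g\rho_0a]+\epsilon^2g\,[\tfrac12(a-b)^2-a^2].$$

Suppose $a>0$. For $\rho_0>0$ the first bracket is negative, by (8). For $\rho_0=0$ the change is $-\epsilon^2ga^2/2$. Both contradict minimality, so $a=b=0$. Every extended minimizer is therefore an ordinary state.

**Closure.** Consider equilibrium states at parameters converging to $(T,\rho)$ or $(T,\mu)$, with $T>0$ and, in the first case, $\rho>0$. A subsequence converges to an equilibrium state at the limiting parameters, and $\rho$, $\rho_0$ and $S$ converge.

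Indeed, any competitor can be brought to a nearby density at vanishing cost, by scaling it down or adding condensate. Semicontinuity then shows that the limit is a minimizer and that $F$ converges. The energy and $-S$ are each lower semicontinuous, so each converges.

## 3 Energy gap and smallest condensate

In this section we show that a small condensate is always unstable. Take an equilibrium state satisfying (7). This includes every condensed state, and also a normal state with $A(0)=0$, should one exist.

Let $Q=\{p\in D:2\ell^2p^2\le1\}$. Choose a bounded $h\ge0$, radial in (P), supported in $Q\cap\Sigma_j$ and with $\int h=1$. The path $(\gamma+th,\alpha,\rho_0-t)$ has constant density and is admissible for small $t\le0$. By (5)–(7), the first derivative of $F$ vanishes at $t=0$. The second derivative must therefore be nonnegative.

The energy contributes $\|1-\check h\|^2-g$ to the second derivative. This is at most $-g/2$, because

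$$\|1-\check h\|^2\le2\langle1,1-\check h\rangle=2\int h\,(g-\hat V)\le g/2.$$

The entropy contributes $-T\int h^2\partial_\gamma^2s$. From (6),

$$-\partial_\gamma^2s=\frac{4A^2}{E^2}\sinh^2\frac E{2T}+\frac{B^2}{TE(\nu+\frac12)}\le8\sinh^2\frac A{2T}.$$

Here we used that $\sinh y/y$ is increasing, that $E(\nu+\frac12)\ge T$, and that $|B|\le A$. Choose $h$ proportional to $\sinh^{-2}(A/2T)$ on $Q\cap\Sigma_j$, and let $j\to\infty$. We obtain $\int_Q\sinh^{-2}(A/2T)\le16T/g$.

By (7) and (8), $A(0)\le2g\rho_0$. By (5) and $|\rho_0+\check\gamma|\le\rho$, we have $A(p)-A(0)\le(1+g\rho\ell^2/2)p^2$. Hence

$$\frac g{16T}\int_Q\sinh^{-2}\!\left[\frac{2g\rho_0+(1+g\rho\ell^2/2)\,p^2}{2T}\right]\le1. \tag{9}$$

The density appearing in (9) can be bounded. Comparison with the pure condensate $(0,0,\rho)$ shows that every equilibrium state has $F\le g\rho^2/2$. Thus $K+\|\rho_0+\check\gamma\|^2\le Cy$, where $y=T^{5/2}+\rho_0^2$. Also $g\rho\le\langle1,\rho_0+\check\gamma\rangle+g\ell^2K/2$. Together these give

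$$\rho\le C(y+\sqrt y). \tag{10}$$

The integral in (9) diverges as $\rho_0\to0$ with $\rho$ bounded. It follows that **every condensed equilibrium state has $\rho_0\ge\rho_*(T)>0$**, with a bound that is locally uniform in $T$. It also follows that every normal equilibrium state has $A(0)>0$.

For a condensed state, (7) and (8) give

$$E(0)^2=4g\rho_0\,(g\rho_0-B(0))>0.$$

In either phase $E$ is continuous and positive at $p\ne0$, and in (P) it grows at infinity. So **every equilibrium state has $\inf_pE(p)>0$**. This proves result 1.

By closure and the bound on $\rho_0$, the parameters admitting a normal equilibrium state form a closed set, and so do those admitting a condensed one.

## 4 Phase structure of the full Gaussian approximation

We now compare a condensed equilibrium state $\omega$ with a normal one $(n,0,0)$ at the same temperature. Quantities belonging to the latter carry the index $n$, and $w=A_n(0)>0$. The normal state is unique at given parameters, by strict convexity.

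Put $\Delta\rho=\rho-\rho_n$ and $\phi=\rho_0+\check\gamma-\check n$. Expanding (1) around $n$ gives, for any state,

$$F-F_n-\mu_n\Delta\rho=R+w\rho_0+\tfrac g2\Delta\rho^2+\tfrac12\|\phi\|^2+\tfrac12\|\rho_0+\check\alpha\|^2-g\rho_0^2, \tag{11}$$

where $R=\int[A_n\gamma-Ts-\psi_0(A_n)]\ge0$ by (2).

For a condensed equilibrium state, (7) can be written as

$$\mu=\int(g+\hat V)\gamma+B(0)\ge\tfrac34g\rho_\gamma+B(0)>0. \tag{12}$$

For a normal one, $w>0$ gives $\mu_n<2g\rho_n$.

### 4.1 Isotherms

The functional $\tilde F=F-g\rho^2/2$ is affine in $\rho_0$, and it is convex on normal states. Suppose that a normal equilibrium state had $\rho_n>\rho$. With $\theta=\rho_0/(\rho_n-\rho_\gamma)\in(0,1)$ we would have

$$\begin{aligned}\tilde F(\omega)&=(1-\theta)\tilde F(\gamma,\alpha,0)+\theta\tilde F(\gamma,\alpha,\rho_n-\rho_\gamma)\\&>(1-\theta)\tilde F(\gamma,0,0)+\theta\tilde F(n,0,0)\\&\ge\tilde F((1-\theta)\gamma+\theta n,0,0).\end{aligned}$$

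The middle step uses $\alpha\not\equiv0$ and the minimality of $n$ at density $\rho_n$. The last state has density $\rho$, which contradicts the minimality of $\omega$. Hence always $\rho_n\le\rho$.

Densities below $\rho_*$ are normal, and large densities are condensed by (10). By closedness there is therefore a single $\rho_c(T)\in(0,\infty)$ such that **normal equilibrium states exist exactly for $\rho\le\rho_c$, and condensed ones exactly for $\rho\ge\rho_c$**. Both regions are closed in $(T,\rho)$, so $\rho_c$ is continuous. By (10), $\rho_c\to0$ as $T\to0$.

Suppose next that $\omega$ and $n$ minimize $\Omega$ at the same $\mu$. The function $t\mapsto\Omega(\gamma,\alpha,t)$ is a parabola with second derivative $g$ and minimum at $\rho_0$. Thus $\Omega(\gamma,\alpha,0)-\Omega_n=g\rho_0^2/2$. Applying (11) to $(\gamma,\alpha,0)$, and using $\|\check\alpha\|>0$, we get

$$g(\rho_n-\rho_\gamma)^2+\|\check\gamma-\check n\|^2<g\rho_0^2. \tag{13}$$

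In particular, $\Delta\rho=\rho_0-(\rho_n-\rho_\gamma)>0$. **At grand canonical coexistence the condensed phase is strictly denser.**

Now suppose that $\omega$ is an equilibrium state at $\mu$, and $n$ is one at $\mu'>\mu$. Adding the two minimality inequalities gives $\rho_n\ge\rho$, so $\rho_n=\rho$. The two states then have equal $F$, and both minimize $\Omega$ at $\mu$. This contradicts $\Delta\rho>0$.

By (12), every $\mu\le0$ is normal, while every $\mu\ge2g\rho_c$ is condensed. As before, there is a single continuous function $\mu_c(T)\in(0,2g\rho_c)$ such that **normal equilibrium states exist exactly for $\mu\le\mu_c$, and condensed ones exactly for $\mu\ge\mu_c$**. The pressure $-\min\Omega$ has a kink at $\mu_c(T)$ for every $T>0$. This proves result 2.

### 4.2 Entropy jump and critical temperature

Let $\omega$ and $n$ coexist in either ensemble, so that the left side of (11) vanishes. We show that $S<S_n$, always in (C), and in (P) under a condition given below. It suffices to check two statements:

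(a) $\int\nu<\int n$.

(b) As $e$ increases, $E-A_n$ changes sign at most once, from negative to positive.

In the cases considered, $A_n$ increases with $e$. So (b) provides a constant $A_*>0$ with $(A_n-A_*)(\nu-n)\le0$ everywhere. Concavity of $s$ in $\nu$ then gives

$$T(S-S_n)\le\int A_n(\nu-n)\le A_*\int(\nu-n)<0.$$

Since $\nu\le\gamma$, statement (a) holds whenever $\rho_\gamma<\rho_n$. This is automatic in the canonical case.

#### 4.2.1 Contact forces

Here $A_n=e+w$ and $E=\sqrt{(e+u)(e+v)}$, with constants $u,v>0$. Since $dE/de\ge1$, statement (b) holds. In the grand canonical case, (5) and (12) give $\mu=2g\rho_\gamma+B=2g\rho_n-w$. So $\rho_\gamma<\rho_n$, and (a) holds.

#### 4.2.2 Finite-range forces

Define $L\ge\ell$ by $gL^4=\int|x|^4V\,d^3x$, and assume that the density of $\omega$ satisfies

$$\eta:=g\rho L^2\le10^{-5}. \tag{14}$$

The constant is not optimized. Write $r=|p|$ and $m=g\rho_0$, and let primes on functions of $p$ denote radial derivatives. By (5) and $\rho_n\le\rho$, both $A'$ and $A_n'$ lie between $r$ and $3r$. In particular, $w+p^2/2\le A_n\le w+3p^2/2$.

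We first show that $\chi=\phi-\Delta\rho=\int(\cos p\cdot x-1)(\gamma-n)$ is small. If $\|\chi\|\ne0$, then $\|\chi\|=\int f\,(\gamma-n)$, where $f(p)=\langle\chi,\cos p\cdot x-1\rangle/\|\chi\|$. This function obeys

$$|f|\le\tfrac12\sqrt g\,L^2p^2,\qquad f^2\le gL^2p^2.$$

Take $t=\sqrt g\,\rho_0/(7\sqrt\eta)$, so that $t|f|\le p^2/4$. Apply (2) with $A_n-tf$ in place of $A$, and expand $\psi_0$ to second order. Since $|n_T'|$ is decreasing,

$$R\ge t\|\chi\|-\tfrac12t^2gL^2\int p^2\,|n_T'(w+p^2/4)|.$$

Integration by parts and a rescaling of $p$ show that the last integral equals

$$6\int n_T(w+p^2/4)=6^{5/2}\int n_T(w+3p^2/2)\le90\rho.$$

By (11), $R\le g\rho_0^2$. Therefore

$$\|\chi\|\le14\sqrt{\eta g}\,\rho_0\le\sqrt g\,\rho_0/22. \tag{15}$$

Next we bound $\delta=A-A_n$ from below. From (11) and $\|\rho_0+\check\alpha\|^2\ge B(0)^2/g$, we get $w\le m-B(0)^2/(2m)$. By (7),

$$\delta(0)=2m-B(0)-w\ge\frac m2+\frac{(m-B(0))^2}{2m}\ge\frac m2.$$

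By (5), $\delta=\delta_0+\langle\chi,\cos p\cdot x\rangle$, and the last term is at most $m/22$ in modulus. Here $\delta_0$ is constant in the canonical case, and equals $\Delta\rho\,(g+\hat V)$ in the grand canonical case. In both cases $\delta_0(p)\ge\frac38\delta_0(0)\ge\frac38\cdot\frac{10}{22}m$. So $\delta\ge m/8$ everywhere.

Consider now

$$Z=E^2-A_n^2=\delta\,(A+A_n)-B^2.$$

Equation (11) gives $\|\phi\|^2\le2g\rho_0^2$, and hence $|\delta'|\le\sqrt2\,mL^2r$. Equation (8) gives $|B|\le m$ and $|B'|\le mL^2r$. At a zero of $Z$ with $r>0$ we have $A+A_n\le8m$, and so

$$Z'\ge\tfrac14mr-(8\sqrt2+2)\,m^2L^2r\ge mr\,(\tfrac14-14\eta)>0.$$

This proves (b).

It remains to prove (a) in the grand canonical case when $\Delta\rho\ge\rho_0$. Then (15) gives $\|\phi\|\ge\frac{21}{22}\sqrt g\,\rho_0$. Equation (11) forces $\|\rho_0+\check\alpha\|^2\le g\rho_0^2/11$, so $B^2\le m^2/11$. On the other hand, $\delta\ge(\frac34-\frac1{22})m$. Thus $Z\ge\delta^2-B^2>0$ and $\nu<n$ everywhere, which gives (a).

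#### 4.2.3 Uniqueness of the critical temperature

Equations (3), (8) and (12) give $\sqrt g\,\rho_0\le\sqrt{\rho_0\mu}+C(\mu+\sqrt\mu)$. So every condensed equilibrium state satisfies

$$\rho\le C(\mu+\sqrt\mu), \tag{16}$$

uniformly in $T$. If $L<\infty$, condition (14) therefore holds for all such states once $\mu$ is small enough.

Fix $\rho$ or $\mu>0$, arbitrarily in (C), and in (P) so that (14) holds. Suppose there were a normal equilibrium state at $T'$ and a condensed one at some $T''>T'$. Repeated bisection produces such pairs with $T'$ and $T''$ tending to a common limit. For each pair, adding the two minimality inequalities gives $S_n(T')\le S(T'')$. By closure we obtain coexisting states with $S_n\le S$, which we have just excluded.

Low temperatures are condensed, because $\rho_c$ and $\mu_c$ tend to zero. High temperatures are normal. Indeed, the density of a condensed state is fixed or bounded by (16), and the left side of (9) then diverges as $T\to\infty$.

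Hence **there is exactly one critical temperature $T_c$, with a condensate below it, none above it, and $S<S_n$ at $T_c$**. This proves result 3.

### 4.3 The condensed solution for contact forces

In (C), consider any solution of (5)–(7) with $\rho_0>0$, whether or not it is a minimizer. It has $A+B=e+u$ and $A-B=e+v$, with $u=2g\rho_0$ and $v=-2g\int\alpha\ge0$. Put $\beta(E)=\frac12\coth(E/2T)$. Then

$$v=g(u-v)\int\frac{\beta(E)}E=gT\sum_{k\in\mathbb Z}\int\frac{u-v}{(2\pi kT)^2+(e+u)(e+v)}. \tag{17}$$

This forces $0<v<u$. Each term on the right increases with $u$ and decreases with $v$. So $\rho_0$ determines the solution, and $v$ is a nondecreasing function of $u$.

Let $\omega_1$ and $\omega_2$ be two solutions at the same $T$ and $\mu$, with $u_1<u_2$. For $\gamma$ and $\alpha$ given by (6), define

$$\psi(A,B)=A\gamma+B\alpha-Ts=\Phi(E^2)-\frac A2,\qquad\Phi(z)=T\ln\Big(2\sinh\frac{\sqrt z}{2T}\Big).$$

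Then $\partial_A\psi=\gamma$ and $\partial_B\psi=\alpha$.

The functional $K+W-\mu\rho$ is a quadratic polynomial, with gradient $(A,B,0)$ at each solution. Its increment is thus exactly $\int(\bar A\,\Delta\gamma+\bar B\,\Delta\alpha)$, where bars denote the mean of the two solutions and $\Delta$ their difference. Let $\psi(t)$ be the value of $\psi$ along the segment from $(u_1,v_1)$ to $(u_2,v_2)$. Substituting $Ts=A\gamma+B\alpha-\psi$, we obtain

$$\Omega_2-\Omega_1=\int\Big[\psi(1)-\psi(0)-\tfrac12\big(\psi'(0)+\psi'(1)\big)\Big]=-\frac12\int\!\!\int_0^1t(1-t)\,\psi'''(t)\,dt. \tag{18}$$

The same formula holds for $F_2-F_1$ at equal density, since the multipliers then drop out.

Along the segment, $z=(e+u)(e+v)$ is quadratic in $t$, with

$$z'=(e+v)\Delta u+(e+u)\Delta v>0,\qquad z''=2\Delta u\,\Delta v.$$

The arithmetic–geometric mean inequality gives $z''\le z'^2/(2z)$. Moreover, $\Phi''=(E\beta'-\beta)/(4E^3)<0$. Therefore

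$$\psi'''=\Phi'''z'^3+3\Phi''z'z''\ge z'^3\Big(\Phi'''+\frac{3\Phi''}{2z}\Big)=\frac{z'^3\,\beta''(E)}{8E^3}>0.$$

So, of any two condensed solutions, the one with the larger $\rho_0$ has the strictly lower potential. **The condensed equilibrium state is unique: it is the solution with the largest condensate.** In particular, the pressure has no kink in $\mu$ other than the one at $\mu_c$.

At grand canonical coexistence, (13) and $\rho_\gamma<\rho_n$ give bounds that are independent of temperature, coupling and cut-off:

$$(1-2^{-1/2})\,\rho_0<\Delta\rho<\rho_0. \tag{19}$$

Finally, let $J(T)=\int n_T(e)$ be the critical density of the ideal gas. The normal state at $T_c$ has $w>0$, so its density is less than $J(T_c)$. Hence

$$J(T_c)>\rho\quad\text{(canonical)},\qquad J(T_c)>\frac\mu{2g}\quad\text{(grand canonical)}.$$

Equality was conjectured in [12]. It fails for every $g>0$. This completes result 4.

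## 5 Concluding remarks

The gap and the first order transition computed in [7] are exact properties of the uniform Gaussian approximation. They persist at every positive temperature, and no choice of coupling, cut-off or potential within (P) and (C) removes them. The exact Bose gas is expected to be gapless and to condense continuously, so both should be regarded as defects of the approximation.

For contact forces the phase diagram is now determined. It consists of a single increasing line $\mu_c(T)$, with one equilibrium state off the line and exactly two on it.

For finite-range forces we have shown that a single continuous first order line separates the normal and condensed regions, without assuming $\hat V\ge0$. The finite second moment that we do assume was not needed for existence in [9]. We have not proved that this line is monotone in $T$ when (14) fails, so the question in [9] about multiple critical *temperatures* remains open at high density. For these potentials we have also not excluded further transitions inside the condensed region. States that break translation invariance were not considered.
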